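# Adaptive minimax testing for circular convolution: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schluttenhofer and Johannes determined the price of adaptation for goodness-of-fit testing in a mildly ill-posed circular convolution model. It is a factor $\sqrt{\log\log n}$ over Sobolev ellipsoids and $\sqrt{\log\log\log n}$ over classes of super smooth densities. We give a short proof of both the upper and the lower bound. For the upper bound, one half of the sample selects a direction and the other half tests a single mean along it. Markov's inequality then suffices, and no concentration inequality for U-statistics is needed. The lower bound is one variance computation on disjoint frequency blocks. The argument treats direct and indirect tests together, removes an assumption on the null density, and yields a single test that is optimal for both kinds of smoothness.

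*Keywords:* circular data, deconvolution, adaptive testing, goodness-of-fit, sample splitting.

## 1 Introduction

**The statistical model.** Let $\mathcal D$ be the set of probability densities in $L^2=L^2([0,1))$. We observe $n\ge2$ independent copies $Y_1,\dots,Y_n$ of $Y=X+\varepsilon \bmod 1$, where $X$ and $\varepsilon$ are independent with densities $f,\varphi\in\mathcal D$. The density of $Y$ is the circular convolution $g=f\circledast\varphi$, and $\mathbb P_f$ denotes the law of the sample.

Write $e_j(y)=\exp(-2\pi\mathrm i jy)$ and $h_j=\langle h,e_j\rangle$ for $h\in L^2$, so that $g_j=f_j\varphi_j$. We assume $\varphi_j\ne0$ for all $j\in\mathbb Z$. The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\sim$ denotes such inequalities in both directions.

**Testing task.** The null hypothesis is $f=f^\circ$ for a given $f^\circ\in\mathcal D$, and we put $g^\circ=f^\circ\circledast\varphi$. Fix $R>0$. A *regularity sequence* $a=(a_j)_{j\in\mathbb N}$ is positive, non-increasing and bounded by $1$. It defines the ellipsoid
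$$\mathcal E_a^R=\Big\{h\in L^2:\ 2\sum_{j\ge1}a_j^{-2}|h_j|^2\le R^2\Big\}.$$
The risk of a test $\Delta$ at separation $\rho$ is
$$\mathcal R(\Delta\mid\mathcal E_a^R,\rho)=\mathbb P_{f^\circ}(\Delta=1)+\sup\big\{\mathbb P_f(\Delta=0):\ f\in\mathcal D,\ f-f^\circ\in\mathcal E_a^R,\ \|f-f^\circ\|\ge\rho\big\}.$$
For known $a$, the benchmark radius of testing is $\rho_a(n)$, where
$$\rho_a^2(t)=\min_{k\in\mathbb N}\Big\{a_k^2\vee\frac{\nu_k^2}{t}\Big\},\qquad \nu_k^2=\Big(\sum_{1\le|j|\le k}|\varphi_j|^{-4}\Big)^{1/2}.$$

**Adaptive testing.** Suppose that $a$ is only known to lie in a collection $\mathcal A$, and let $\delta=\delta_n\in(0,1]$. We call $\delta^{-1}$ the *minimal adaptive factor* if the following two statements hold for every $\alpha\in(0,1)$. For all sufficiently large constants $A$, some test $\Delta$ satisfies
$$\sup_{a\in\mathcal A}\mathcal R\big(\Delta\mid\mathcal E_a^R,A\rho_a(\delta n)\big)\le\alpha. \tag{1.1}$$
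For all sufficiently small constants $A$,
$$\inf_\Delta\sup_{a\in\mathcal A}\mathcal R\big(\Delta\mid\mathcal E_a^R,A\rho_a(\delta n)\big)\ge1-\alpha. \tag{1.2}$$

The main result of Schluttenhofer and Johannes (2020), cited below as [SJ], concerns $|\varphi_j|\sim|j|^{-p}$. It identifies the minimal adaptive factor as $\sqrt{\log\log n}$ for $a_j=j^{-s}$ and as $\sqrt{\log\log\log n}$ for $a_j=e^{-j^s}$, where $s$ ranges over an interval. The upper bound holds for general $f^\circ$, and the lower bound for the uniform density. This is Theorem 4.2 below.

The factor $\sqrt{\log\log n}$ goes back to Spokoiny (1996) and Ingster (2000). Attaining it usually requires Gaussian-type tails for a degenerate U-statistic. Fromont and Laurent (2006), Lacour and Pham Ngoc (2014) and Johannes and Neubert (2025) use exponential inequalities for such statistics, and Butucea, Matias and Pouet (2009) use a Berry–Esseen bound. In [SJ] the tool is Theorem 3.4.8 of Giné and Nickl (2016). Applying it requires bounds on four norms of the kernel, one of them an operator norm, and a separate Bernstein argument for the linear term.

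**Splitting and aggregation procedure.** We avoid the U-statistic. Half of the data provide a unit vector $\psi\in L^2$, and the other half test the value of $\mathbb E\psi(Y)$. Aggregation requires very small type I errors. These come from the second step alone, which is one-dimensional and valid for every $\psi$. The first step matters only under the alternative. There it has to succeed for just one dimension parameter and with a fixed probability, so second moments are enough.

The ingredients have known sources. The direction $\psi$ is the one underlying the cross U-statistics of Kim and Ramdas (2024), who calibrate by normal approximation. Gerber, Han and Polyanskiy (2023) obtain the optimal dependence on the error probability by learning a separating set on half of a directly observed sample. Our one-dimensional step is the device of Catoni (2012). The lower bound follows the mixtures over signs and resolution levels of Ingster (1993, 2000) and Spokoiny (1996); see Kim (2026) for a recent version. We shorten it by using disjoint frequency blocks, which removes all cross terms, and by choosing the blocks before the smoothness parameters, which removes the comparison of rates.

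**Relation to the statements of [SJ].** Theorem 4.2(i) comprises their Theorems 6.3 and 6.4, and Appendix B recovers their general Proposition 6.1. Corollary 3.2 gives the risk bounds of their Propositions 3.1 and 5.1, with a radius that is never larger and under fewer assumptions. Our tests and explicit constants differ from theirs, and we make no claim about their particular thresholds. No result of [SJ] is used.

**Outline of the paper.** Section 2 analyses the test for one dimension parameter, and Section 3 aggregates these tests. Section 4 contains the lower bound and the main theorem. The two appendices are not needed for that theorem.

## 2 Upper bound via a sample-splitting procedure

**Notation.** Put
$$N=\lfloor n/2\rfloor\ge n/3,\qquad m_k=\max_{1\le j\le k}|\varphi_j|^{-1},\qquad G^\circ=\sum_{j\in\mathbb Z}|g_j^\circ|,\qquad G=G^\circ+R\|\varphi\|.$$
By the Cauchy–Schwarz inequality, $1\le G^\circ\le\|f^\circ\|\|\varphi\|$. If $f\in\mathcal D$ and $f-f^\circ\in\mathcal E_a^R$, then $\|f-f^\circ\|\le R$, and $d=g-g^\circ$ satisfies $\sum_j|d_j|\le R\|\varphi\|$. Hence $g^\circ\le G^\circ$ and $g\le G$.

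Fix $k\in\mathbb N$. In this section, sums over $j$ now run over $1\le|j|\le k$. We consider two choices of weights:
$$w_j=|\varphi_j|^{-2}\quad\text{(indirect test)},\qquad w_j=m_k^2\quad\text{(direct test)}.$$
Both satisfy $w_{-j}=w_j$ and $|\varphi_j|^{-2}\le w_j\le m_k^2$. The quantity $V_k=(\sum_jw_j^2)^{1/2}$ equals $\nu_k^2$ and $\sqrt{2k}\,m_k^2$, respectively.

**Definition of the test.** From the first half of the sample compute
$$\hat g_j=\frac1N\sum_{l=1}^N\overline{e_j(Y_l)},\qquad \hat h=\sum_jw_j(\hat g_j-g_j^\circ)e_j,\qquad \psi=\hat h/\|\hat h\|,$$
with $\psi=0$ if $\hat h=0$. The function $\psi$ is real-valued. For $x>0$ let $\lambda=\sqrt{x/N}$, and from the second half compute
$$T=\frac1{N\lambda}\sum_{l=N+1}^{2N}\operatorname{arsinh}\big(\lambda\psi(Y_l)\big),\qquad \Delta_{k,x}=\mathbb 1\big\{T\ge\langle\psi,g^\circ\rangle+2G^\circ\lambda\big\}.$$

**Lemma 2.1.** *Suppose $g\le\Gamma$ for some $\Gamma\ge1$. Then, for either choice of sign,*
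$$\mathbb P_f\big(\pm(T-\langle\psi,g\rangle)\ge2\Gamma\lambda\ \big|\ Y_1,\dots,Y_N\big)\le e^{-x}.$$

*Proof.* Condition on $Y_1,\dots,Y_N$ and put $\mu=\langle\psi,g\rangle$. We have $\int\psi^2g\le\Gamma$ and
$$e^{\pm\operatorname{arsinh}z}=\sqrt{1+z^2}\pm z\le1\pm z+z^2/2\qquad(z\in\mathbb R).$$
Therefore
$$\mathbb E\,e^{\pm N\lambda T}\le(1\pm\lambda\mu+\Gamma\lambda^2/2)^N\le e^{\pm N\lambda\mu+\Gamma x/2}.$$
Since $N\lambda^2=x$, Markov's inequality bounds the probability by $e^{\Gamma x/2-2\Gamma x}\le e^{-x}$. ∎

**Proposition 2.2.** *Let $k\in\mathbb N$, $x>0$ and $u\ge1$.*

*(i) We have $\mathbb P_{f^\circ}(\Delta_{k,x}=1)\le e^{-x}$.*

*(ii) If $f\in\mathcal D$, $f-f^\circ\in\mathcal E_a^R$ and*
$$q:=\sum_jw_j|d_j|^2\ \ge\ \frac{256\,G^2}{N}\Big(\sqrt{ux}\,V_k\ \vee\ (u\vee x)\,m_k^2\Big), \tag{2.1}$$
*then $\mathbb P_f(\Delta_{k,x}=0)\le2/u+e^{-x}$.*

*Proof.* Part (i) is Lemma 2.1 with $\Gamma=G^\circ$.

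For (ii), write $\hat h=h+\zeta$ with $h=\sum_jw_jd_je_j$ and $\zeta=\sum_jw_j(\hat g_j-g_j)e_j$. Then $\langle h,d\rangle=q$ and $\|h\|^2\le m_k^2q$. Moreover, $\mathbb E|\hat g_j-g_j|^2\le1/N$ and $\langle\zeta,d\rangle=N^{-1}\sum_{l\le N}\big(h(Y_l)-\mathbb Eh(Y_l)\big)$. It follows that
$$\mathbb E\|\zeta\|^2\le\frac{V_k^2}N,\qquad \mathbb E\langle\zeta,d\rangle^2\le\frac{G\|h\|^2}N\le\frac{Gm_k^2q}N.$$
By Markov's inequality and (2.1), each of the events
$$\big\{\|\zeta\|>V_k\sqrt{u/N}\big\},\qquad\big\{\langle\zeta,d\rangle<-q/2\big\} \tag{2.2}$$
has probability at most $1/u$. Outside these events, again by (2.1),
$$\langle\psi,d\rangle\ge\frac{q/2}{m_k\sqrt q+V_k\sqrt{u/N}}\ge\frac14\Big(\frac{\sqrt q}{m_k}\wedge\frac{q\sqrt N}{V_k\sqrt u}\Big)\ge4G\lambda.$$
In that case $\Delta_{k,x}=0$ implies $T<\langle\psi,g\rangle-2G\lambda$. By Lemma 2.1 with $\Gamma=G$, this has conditional probability at most $e^{-x}$. ∎

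**Remark 2.3.** Neither test depends on $R$. Multiplying all weights by a constant does not change $\psi$. When $f^\circ=1$, the direct test therefore does not depend on $\varphi$ either, a property it shares with the direct test of [SJ]. ∎

## 3 Adaptive testing procedure

**Adaptation via Bonferroni aggregation.** Let $\mathcal K\subset\mathbb N$ be finite, and let $\gamma_k>0$ satisfy $\sum_{k\in\mathcal K}\gamma_k\le1$. As in Baraud, Huet and Laurent (2003), we allow the individual levels to differ. For $\alpha\in(0,1)$ define
$$x_k=\log\frac4{\alpha\gamma_k},\qquad \delta_k=\Big(1+\log\frac1{\gamma_k}\Big)^{-1/2},\qquad \Delta_{\mathcal K,\alpha}=\max_{k\in\mathcal K}\Delta_{k,x_k}.$$

**Proposition 3.1 (Uniform radius of testing).** *Let $u=4/\alpha$ and $\overline A_\alpha^{\,2}=R^2+768\,G^2u$. For every $n\ge2$, every regularity sequence $a$ and all $A\ge\overline A_\alpha$,*
$$\mathcal R\big(\Delta_{\mathcal K,\alpha}\mid\mathcal E_a^R,Ar_a\big)\le\alpha,\qquad\text{where}\quad r_a^2=\min_{k\in\mathcal K}\Big\{a_k^2\vee\frac{V_k}{\delta_kn}\vee\frac{m_k^2}{\delta_k^2n}\Big\}.$$

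*Proof.* By Proposition 2.2(i), the type I error is at most $\sum_ke^{-x_k}\le\alpha/4$.

Let $f$ belong to the alternative, and let $k$ attain the minimum defining $r_a$. Since $w_j\ge|\varphi_j|^{-2}$,
$$q\ge\sum_{1\le|j|\le k}|f_j-f_j^\circ|^2\ge\|f-f^\circ\|^2-R^2a_k^2\ge768\,G^2u\,r_a^2.$$
We also have $x_k\le\delta_k^{-2}\log(4/\alpha)\le u\delta_k^{-2}$ and $N\ge n/3$. Thus (2.1) holds with $x=x_k$, and the type II error is at most $2/u+e^{-x_k}\le3\alpha/4$. ∎

For equal levels the radius takes the form used in [SJ]. Put
$$\rho_{\mathcal K,a}^2(t)=\min_{k\in\mathcal K}\{a_k^2\vee V_k/t\},\qquad \tilde\rho_{\mathcal K,a}^{\,2}(t)=\min_{k\in\mathcal K}\{a_k^2\vee m_k^2/t\}.$$

**Corollary 3.2.** *Let $\gamma_k=1/|\mathcal K|$ and $\delta=(1+\log|\mathcal K|)^{-1/2}$. For any collection $\mathcal A$ of regularity sequences, all $n\ge2$ and all $A\ge\overline A_\alpha$,*
$$\sup_{a\in\mathcal A}\mathcal R\Big(\Delta_{\mathcal K,\alpha}\ \Big|\ \mathcal E_a^R,\ A\big(\rho_{\mathcal K,a}(\delta n)\vee\tilde\rho_{\mathcal K,a}(\delta^2n)\big)\Big)\le\alpha.$$

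*Proof.* Take a minimiser for each of the two radii, and let $k$ be the smaller one. Since $V_k$ and $m_k$ are non-decreasing in $k$, this $k$ shows that $r_a\le\rho_{\mathcal K,a}(\delta n)\vee\tilde\rho_{\mathcal K,a}(\delta^2n)$. ∎

**Remark 3.3.** The radius in Propositions 3.1 and 5.1 of [SJ] has the additional factor $1\vee\delta^{-3/2}\rho_{\mathcal K,a}(\delta n)$. Those results also assume that square integrability with respect to $g^\circ$ and with respect to Lebesgue measure are equivalent, whereas here $g^\circ$ may vanish. Since $m_k^2\le V_k$, the radius in Corollary 3.2 is at most $\rho_{\mathcal K,a}(\delta^2n)$, which is their worst-case bound. The case $|\mathcal K|=1$ gives the non-adaptive bounds. Appendix A shows that $u=4/\alpha$ may be replaced by $9\log(4/\alpha)$. ∎

## 4 Lower bound

**Proposition 4.1 (Adaptive lower bound).** *Let $f^\circ=1$ and $\alpha\in(0,1)$. Let $B_1,\dots,B_J\subset\mathbb N$ be disjoint, finite and non-empty, and put*
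$$k_i=\max B_i,\qquad v_i=\Big(2\sum_{j\in B_i}|\varphi_j|^{-4}\Big)^{1/2}.$$
*Suppose that regularity sequences $a^1,\dots,a^J$ and radii $r_1,\dots,r_J\ge0$ satisfy*
$$r_i^2\ \le\ R^2(a^i_{k_i})^2\ \wedge\ \frac1{2k_i}\ \wedge\ \frac{v_i}n\sqrt{\log(1+\alpha^2J)},\qquad i=1,\dots,J. \tag{4.1}$$
*Then $\inf_\Delta\max_i\mathcal R(\Delta\mid\mathcal E^R_{a^i},r_i)\ge1-\alpha$.*

*Proof.* **Definition of the mixture.** For $j\in B_i$ let $\theta_j=r_i|\varphi_j|^{-2}/v_i$. For independent uniform signs $\tau=(\tau_j)$ define
$$f_{i,\tau}=1+\sum_{j\in B_i}\tau_j\theta_j(e_j+e_{-j}),\qquad g_{i,\tau}=f_{i,\tau}\circledast\varphi.$$
Then $\|f_{i,\tau}-1\|^2=2\sum_{j\in B_i}\theta_j^2=r_i^2$. The first bound in (4.1) gives $f_{i,\tau}-1\in\mathcal E^R_{a^i}$. The second gives $|f_{i,\tau}-1|\le\sqrt{2k_i}\,r_i\le1$, so $f_{i,\tau}\in\mathcal D$.

Let $\Lambda_i=\mathbb E_\tau\prod_{l=1}^ng_{i,\tau}(Y_l)$ and $\Lambda=J^{-1}\sum_i\Lambda_i$. Write $\mathbb E_0$ for expectation under the null hypothesis, so that $\mathbb E_0\Lambda_i=1$.

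**Bound for the variance.** With an independent copy $\tau'$ of $\tau$,
$$\mathbb E_0\Lambda_i\Lambda_{i'}=\mathbb E_{\tau,\tau'}\langle g_{i,\tau},g_{i',\tau'}\rangle^n.$$
For $i\ne i'$ the inner product equals $1$, because the blocks are disjoint. The $\Lambda_i$ are therefore uncorrelated.

For $i=i'$ the inner product is non-negative and equals $1+2\sum_{j\in B_i}\tau_j\tau_j'\theta_j^2|\varphi_j|^2$. Using $1+z\le e^z$, $\cosh z\le e^{z^2/2}$ and the third bound in (4.1), we obtain
$$\mathbb E_0\Lambda_i^2\le\prod_{j\in B_i}\cosh\big(2n\theta_j^2|\varphi_j|^2\big)\le\exp\big(n^2r_i^4/v_i^2\big)\le1+\alpha^2J.$$
Consequently $\mathbb E_0(\Lambda-1)^2\le\alpha^2$.

**Reduction step.** A maximum dominates an average, so every test satisfies
$$\max_i\mathcal R(\Delta\mid\mathcal E^R_{a^i},r_i)\ge\mathbb E_0\big[\Delta+(1-\Delta)\Lambda\big]\ge1-\mathbb E_0|\Lambda-1|\ge1-\alpha.\qquad∎$$

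**Adaptive factors in specific situations.** We consider two families $\{a^s:s\in[s_\star,s^\star]\}$.

| case | $a^s_j$ | range | $\ell_n$ |
|---|---|---|---|
| ordinary smooth | $j^{-s}$ | $1/2<s_\star<s^\star$ | $\log n$ |
| super smooth | $e^{-j^s}$ | $0<s_\star<s^\star$ | $\log\log n$ |

**Theorem 4.2 (Minimal adaptive factor).** *Let $|\varphi_j|\sim|j|^{-p}$ with $p>1/2$, and let $\alpha\in(0,1)$. In either case of the table put $\delta=(1\vee\log\ell_n)^{-1/2}$. There is an $n_\circ$ such that the following holds for all $n\ge n_\circ$, with positive constants $\underline A$ and $\overline A$ that do not depend on $n$.*

*(i) Let $f^\circ=1$, and let $\mathcal A$ be any collection containing $\{a^s:s\in[s_\star,s^\star]\}$. Then (1.2) holds for all $A\in[0,\underline A]$.*

*(ii) Let $f^\circ\in\mathcal D$ be arbitrary and $\mathcal A=\{a^s:s\in[s_\star,s^\star]\}$. Take $\mathcal K=\{2^i:0\le i\le\log_2n\}$ and $\gamma_{2^i}=(i+2)^{-2}$. Then both the direct and the indirect test $\Delta_{\mathcal K,\alpha}$ satisfy (1.1) for all $A\ge\overline A$.*

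*Proof.* Implicit constants depend only on $\varphi$, $s_\star$ and $s^\star$, and $n$ is large throughout. The assumption on $\varphi$ gives
$$\nu_k^2\sim V_k\sim\sqrt k\,m_k^2\sim k^{2p+1/2}. \tag{4.2}$$

**The relevant dimensions.** Let $k(s)$ be the smallest power of two $k$ such that
$$(a^s_k)^2\le\nu_k^2/(\delta n). \tag{4.3}$$
The left side is non-increasing in both $k$ and $s$, and the right side increases with $k$. Hence $k(s)$ lies between $k_-=k(s^\star)$ and $k_+=k(s_\star)$, and $k_-\to\infty$.

Inequality (4.3) holds at $k(s)$ and fails at $k(s)/2$. This gives $k(s)^{2s+2p+1/2}\sim\delta n$ in the ordinary smooth case and $k(s)^s\sim\log(\delta n)$ in the super smooth case. Thus $\log k(s)/\ell_n$ converges to $1/(2s+2p+1/2)$ and to $1/s$, respectively. Both limits are strictly decreasing in $s$, and the first is less than $1$. Therefore
$$2\le k_-<k_+\le n,\qquad \log k_+\sim\log(k_+/k_-)\sim\ell_n. \tag{4.4}$$

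**Proof of (i).** Let $J=\log_2(k_+/k_-)$. For $1\le i\le J$ put $k_i=2^{i-1}k_-$ and $B_i=(k_i/2,k_i]\cap\mathbb N$. These blocks are disjoint, and $v_i\sim k_i^{2p+1/2}\sim\nu_{k_i}^2$.

At $k=k_i$, inequality (4.3) holds for $s^\star$ and fails for $s_\star$. By continuity it is an equality for some $s_i\in[s_\star,s^\star]$. Writing $a^i$ for $a^{s_i}$ and $\rho_i=\rho_{a^i}(\delta n)$, we get
$$\rho_i^2\le(a^i_{k_i})^2=\nu_{k_i}^2/(\delta n).$$
In particular, $k_i\rho_i^2\le\sup_kk\,(a_k^{s_\star})^2\lesssim1$. By (4.4), $\log(1+\alpha^2J)/\log\ell_n\to1$, and so
$$\rho_i^2\lesssim\frac{v_i}{\delta n}\lesssim\frac{v_i}n\sqrt{\log(1+\alpha^2J)}.$$
Hence $r_i=A\rho_i$ satisfies (4.1) for all $A$ below a positive constant. Proposition 4.1 yields (1.2).

**Proof of (ii).** Fix $s$ and let $k=k(s)$, which belongs to $\mathcal K$ by (4.4). The quantity $\delta_k^{-2}=1+2\log(2+\log_2k)$ satisfies $\delta_k^{-2}\lesssim k$. By (4.4) it also satisfies $\delta_k^{-2}\lesssim\delta^{-2}$. Together with (4.2) and (4.3), these two bounds give
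$$r_{a^s}^2\lesssim\frac{\nu_k^2}{\delta n}\lesssim\frac{\nu_{k/2}^2}{\delta n}\le\rho_{a^s}^2(\delta n). \tag{4.5}$$
For the last step, note that $(a^s_l)^2>\nu_{k/2}^2/(\delta n)$ for $l\le k/2$, because (4.3) fails at $k/2$, while $\nu_l\ge\nu_{k/2}$ for $l\ge k/2$. Proposition 3.1 now yields (1.1). ∎

**Remark 4.3.** In [SJ] the smoothness parameters are chosen first. One then has to check that bias and variance are comparable at each optimal dimension. This is delicate for $a_j=e^{-j^s}$ with $s>1$, where $a_k/a_{k+1}$ is unbounded. Choosing $s_i$ after $k_i$ makes the two terms equal. ∎

**Illustration 4.4.** The tests in Theorem 4.2(ii) do not depend on the case or on $[s_\star,s^\star]$. They attain the following squared radii.

| $a_j$ | $\lvert\varphi_j\rvert$ | order of the squared radius |
|---|---|---|
| $j^{-s}$ | $\lvert j\rvert^{-p}$ | $\big(n/\sqrt{\log\log n}\big)^{-4s/(4s+4p+1)}$ |
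| $e^{-j^s}$ | $\lvert j\rvert^{-p}$ | $n^{-1}(\log n)^{(2p+1/2)/s}\sqrt{\log\log\log n}$ |
| $j^{-s}$ | $e^{-\lvert j\rvert^p}$ | $(\log n)^{-2s/p}$ |

The first two rows follow from (4.5) and the order of $k(s)$. For the third, apply Proposition 3.1 with the largest power of two $k\le(\tfrac14\log n)^{1/p}$. Then $m_k^2\lesssim\sqrt n$, so the term $a_k^2$ dominates. When testing for uniformity, the direct test attains all three rows without any knowledge of $\varphi$. ∎

## A Appendix: the dependence of the upper bound on $\alpha$

The constant $\overline A_\alpha^{\,2}$ in [SJ] grows like $\log^2(1/\alpha)$. We show that Proposition 3.1 also holds with $u=9\log(4/\alpha)$. Since $x_k\le u\delta_k^{-2}$ remains true, it suffices to bound the probability of each event in (2.2) by $e^{-u/9}=\alpha/4$. Note that $u\ge9$.

We use two standard inequalities; see Boucheron, Lugosi and Massart (2013, Chapters 2 and 6).

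- If a function $F$ of $N$ independent variables changes by at most $c$ when one variable is changed, then $\mathbb P(F\ge\mathbb EF+t)\le\exp(-2t^2/(Nc^2))$.
- The mean $\bar Z$ of $N$ independent centred variables, each bounded by $b$ in modulus and with variance at most $v$, satisfies $\mathbb P(\bar Z\le-t)\le\exp(-Nt^2/(2v+2bt/3))$.

For the first event take $F=\|\zeta\|$, $c=2V_k/N$ and $t=\frac23V_k\sqrt{u/N}$. Since $\mathbb EF\le V_k/\sqrt N\le t/2$, its probability is at most $e^{-2u/9}$.

For the second event note that $|h|\le m_k^2\sum_j|d_j|\le Gm_k^2$. Take $b=2Gm_k^2$, $v=Gm_k^2q$ and $t=q/2$. By (2.1), its probability is at most $\exp(-3Nq/(32Gm_k^2))\le e^{-24u}$.

## B Appendix: a lower bound for general error densities

Proposition 6.1 of [SJ] allows an arbitrary $\varphi$. It follows from Proposition 4.1, with the constant $\underline A_\alpha^2$ of [SJ] multiplied by $\sqrt\eta/2$.

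**Corollary B.1.** *Let $f^\circ=1$, $\alpha\in(0,1)$, $\delta\in(0,1]$ and $a^1,\dots,a^M\in\mathcal A$. Let the minimum defining $\rho_i=\rho_{a^i}(\delta n)$ be attained at $k_i$. Assume, for some $c_\alpha,\mathfrak a>0$ and $\eta\in(0,1]$, that*

- *(C1) $k_i\le k_{i'}$ and $\rho_i\le\delta\rho_{i'}$ whenever $i<i'$;*
- *(C2) $\exp(c_\alpha\delta^{-2})\le M\alpha^2$;*
- *(C3) $2\sum_{j\ge1}(a_j^i)^2\le\mathfrak a$ for all $i$;*
- *(C4) $\eta\rho_i^2\le(a^i_{k_i})^2\wedge\nu_{k_i}^2/(\delta n)$ for all $i$.*

*Then (1.2) holds whenever*
$$A^2\le\tfrac12\eta^{3/2}\Big(R^2\wedge\mathfrak a^{-1}\wedge\sqrt{c_\alpha}\wedge\sqrt{\log(1+\alpha^2)}\Big).$$

*Proof.* Put $r_i=A\rho_i$. The first two bounds in (4.1) follow from (C4) and $2k_i(a^i_{k_i})^2\le\mathfrak a$. It remains to choose the blocks and check the third bound.

Suppose first that $\delta^2\le\eta/2$. Take $J=M$ and $B_i=(k_{i-1},k_i]\cap\mathbb N$, with $k_0=0$ and $\nu_0=0$. For $i\ge2$, condition (C1) gives $\nu_{k_{i-1}}^2\le\delta n\rho_{i-1}^2\le\delta^3n\rho_i^2$. With (C4) we obtain, for all $i$,
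$$v_i\ge\nu_{k_i}^2-\nu_{k_{i-1}}^2\ge\tfrac12\eta\,\delta n\rho_i^2>0.$$
In particular the blocks are non-empty. By (C2), $\sqrt{\log(1+\alpha^2J)}\ge\sqrt{c_\alpha}/\delta$, and the third bound follows.

If $\delta^2>\eta/2$, take $J=1$ and $B_1=\{1,\dots,k_1\}$. Then $v_1\ge\eta\,\delta n\rho_1^2\ge\frac12\eta^{3/2}n\rho_1^2$, and the third bound follows again. ∎

## References

Baraud, Y., Huet, S. and Laurent, B. (2003). Adaptive tests of linear hypotheses by model selection. *Ann. Statist.* 31, 225–251.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Butucea, C., Matias, C. and Pouet, C. (2009). Adaptive goodness-of-fit testing from indirect observations. *Ann. Inst. Henri Poincaré Probab. Stat.* 45, 352–372.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. Henri Poincaré Probab. Stat.* 48, 1148–1185.

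Fromont, M. and Laurent, B. (2006). Adaptive goodness-of-fit tests in a density model. *Ann. Statist.* 34, 680–720.

Gerber, P. R., Han, Y. and Polyanskiy, Y. (2023). Minimax optimal testing by classification. arXiv:2306.11085.

Giné, E. and Nickl, R. (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models*. Cambridge University Press.

Ingster, Yu. I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives I, II, III. *Math. Methods Statist.* 2, 85–114, 171–189, 249–268.

Ingster, Yu. I. (2000). Adaptive chi-square tests. *J. Math. Sci.* 99, 1110–1119.

Johannes, J. and Neubert, B. (2025). Goodness-of-fit testing from observations with multiplicative measurement error. arXiv:2512.01838.

Kim, I. (2026). Sharp minimax rates for smooth two-sample testing under central differential privacy. arXiv:2607.23974.

Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. *Bernoulli* 30, 683–711.

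Lacour, C. and Pham Ngoc, T. M. (2014). Goodness-of-fit test for noisy directional data. *Bernoulli* 20, 2131–2168.

[SJ] Schluttenhofer, S. and Johannes, J. (2020). Adaptive minimax testing for circular convolution. arXiv:2007.06388.

Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24, 2477–2498.
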